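\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\hla}{\hat{\lambda}}
\newcommand{\hw}{\hat{\omega}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{An elementary proof of the Marnat--Moshchevitin theorem on ordinary and uniform exponents}
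\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Marnat and N.~Moshchevitin found all possible values of the ratio between the ordinary and the uniform exponent, for simultaneous approximation to $n$ numbers and for one linear form in $n$ variables. We give a short self-contained proof of their theorem. Both lower bounds follow from the same estimate of one determinant of best approximation vectors, read forwards in the first problem and backwards in the second. Every admissible ratio is attained by a point given by an explicit linear recurrence. We use neither heights of subspaces nor parametric geometry of numbers.
\end{abstract}

\section{Introduction}

V.~Jarn\'ik \cite{J} discovered that a large uniform exponent of Diophantine approximation forces the ordinary exponent to be larger still. His bounds for two numbers are sharp, as M.~Laurent \cite{L} showed. For three numbers, the sharp bounds are due to N.~Moshchevitin \cite{M} (simultaneous approximation) and to W.~M.~Schmidt and L.~Summerer \cite{SS} (both problems). Schmidt and Summerer also predicted the answer in every dimension, and A.~Marnat and N.~Moshchevitin \cite{MM} confirmed it. Our purpose is to give an elementary proof of this last result, including its optimality.

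Fix $n\ge2$. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance to the nearest integer. We call $\bth=(\theta_1,\dots,\theta_n)\in\R^n$ \emph{totally irrational} if $1,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$. The irrationality measure functions
\[
\psi(t)=\min_{q\in\Z,\ 1\le q\le t}\ \max_{1\le i\le n}\|q\theta_i\|,
\qquad
\varphi(t)=\min_{\bq\in\Z^n,\ 0<|\bq|\le t}\|\bq\cdot\bth\|
\]
of such a point define its ordinary exponents $\lambda,\omega$ and its uniform exponents $\hla,\hw$:
\begin{align*}
\lambda&=\limsup_{t\to\infty}\frac{-\log\psi(t)}{\log t},&
\hla&=\liminf_{t\to\infty}\frac{-\log\psi(t)}{\log t},\\
\omega&=\limsup_{t\to\infty}\frac{-\log\varphi(t)}{\log t},&
\hw&=\liminf_{t\to\infty}\frac{-\log\varphi(t)}{\log t}.
\end{align*}
It is classical that $1/n\le\hla\le1$ and $\hw\ge n$. Put
\[
S_0(x)=0,\qquad S_k(x)=1+x+\dots+x^{k-1}\quad(k\ge1).
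\]
For $1/n\le\alpha<1$ and $n\le\alpha^*<\infty$, define $G=G(n,\alpha)\ge1$ and $G^*=G^*(n,\alpha^*)\ge1$ by
\[
\alpha\,S_n(1/G)=1,\qquad S_n(G^*)=\alpha^*.
\]
These are the positive roots of the polynomials $x^{n-1}-\frac{\alpha}{1-\alpha}S_{n-1}(x)$ and $S_n(x)-\alpha^*$ used in \cite{MM}. We set $G(n,1)=G^*(n,\infty)=\infty$, and a ratio with infinite numerator is read as $\infty$.

\begin{thm}[Marnat--Moshchevitin]\label{main}
Every totally irrational $\bth\in\R^n$ satisfies
\begin{equation}\label{bounds}
\frac{\lambda}{\hla}\ge G(n,\hla)
\qquad\text{and}\qquad
\frac{\omega}{\hw}\ge G^*(n,\hw).
\end{equation}
Conversely, if $1/n\le\alpha\le1$ and $G(n,\alpha)\le C\le\infty$, then infinitely many totally irrational $\bth\in\R^n$ have $\hla=\alpha$ and $\lambda=C\alpha$. If $n\le\alpha^*\le\infty$ and $G^*(n,\alpha^*)\le C\le\infty$, then infinitely many have $\hw=\alpha^*$ and $\omega=C\alpha^*$.
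\end{thm}

Each bound in \eqref{bounds} is trivial when its ordinary exponent is infinite. Otherwise, since $S_n$ is increasing, the two bounds say respectively that
\begin{equation}\label{bounds2}
\hla\,S_n(\hla/\lambda)\le1
\qquad\text{and}\qquad
\hw\le S_n(\omega/\hw).
\end{equation}

We know of three earlier unconditional approaches. The proof in \cite{MM} applies Schmidt's inequality on heights \cite{S} along a binary tree of rational subspaces and optimizes a system of weights. For a linear form it also needs a hyperbolic rotation. N.~A.~V.~Nguyen, A.~Po\"els and D.~Roy \cite{NPR} gave a shorter proof of the first bound in \eqref{bounds}. It rests on an inequality from Nguyen's thesis \cite[\S2.3]{N}, proved by applying Schmidt's inequality inductively to two doubly indexed families of subspaces. M.~Rivard-Cooke \cite{RC} proved both bounds by a combinatorial argument within parametric geometry of numbers \cite{R1}; see also his paper with Roy \cite{RR}. There is, in addition, a short proof of the second bound by J.~Schleischitz \cite{Sch} under an extra hypothesis on the best approximations. In \cite{MM} and \cite{RR}, the converse part of the theorem is deduced from Roy's existence theorem \cite{R1}.

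Our proof of \eqref{bounds} is closest to \cite{N,NPR}. From these works we take the idea of selecting the best approximation vectors at which the span grows, and our induction \eqref{induction} corresponds to \cite[Lemma 4.1]{NPR} for power functions. The new point is that Nguyen's inequality \cite[Theorem 3.1]{NPR} requires no heights: it follows from one operation on each column of one determinant. In this form the argument also applies to a linear form, once the vectors are listed in reverse order. The formal symmetry between the two bounds was noticed in \cite{SS}, and it is exploited in the parametric setting in \cite{RR}.

For the converse part we construct a sequence of integer points in which any $n+1$ consecutive terms form a basis of $\Z^{n+1}$. This scheme, and the growth pattern that it realizes, are those of Roy's paper on quasi-regular systems \cite{R2}. We carry it out with a three-term recurrence of Jacobi--Perron type, for which the estimates can be checked directly. One family of points serves both problems.

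Section \ref{tools} contains the only lemma needed for the lower bounds, which are deduced in Sections \ref{sim} and \ref{lin}. Section \ref{constr} is independent of these and proves the converse part.

\section{Main tools}\label{tools}

\subsection{Sequences of best approximations}

Let $\bth$ be totally irrational. Then $\psi$ and $\varphi$ are positive non-increasing step functions tending to $0$. Number their steps so that
\[
\psi(t)=\xi_l\quad(q_l\le t<q_{l+1}),\qquad
\varphi(t)=L_l\quad(M_l\le t<M_{l+1}),
\]
with $\xi_l$ and $L_l$ strictly decreasing. We have $\xi_l=|q_l\bth-\ba_l|$ for some $\ba_l\in\Z^n$. After a choice of sign, we also have $L_l=\bq_l\cdot\bth-a_l$ for some $\bq_l\in\Z^n$ and $a_l\in\Z$ with $|\bq_l|=M_l$. We write the \emph{best approximation vectors} as
\[
\bz_l=(q_l,\ q_l\bth-\ba_l)\qquad\text{and}\qquad \bz_l^*=(L_l,\ \bq_l).
\]
They belong respectively to the following lattices in $\R\times\R^n$:
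\[
\Lambda=\{(q,\ q\bth-\ba): q\in\Z,\ \ba\in\Z^n\},\qquad
\Lambda^*=\{(\bq\cdot\bth-a,\ \bq): a\in\Z,\ \bq\in\Z^n\}.
\]
If $0<\alpha<\hla$ and $\beta>\lambda$, then $t^{-\beta}\le\psi(t)\le t^{-\alpha}$ for large $t$. Hence, for large $l$,
\begin{equation}\label{bestsim}
q_l^{-\beta}\le\xi_l\le q_{l+1}^{-\alpha}.
\end{equation}
In the same way, if $0<\alpha<\hw$ and $\beta>\omega$, then for large $l$
\begin{equation}\label{bestlin}
M_l^{-\beta}\le L_l\le M_{l+1}^{-\alpha}.
\end{equation}

\subsection{Key lemma}

The numbers $s_j$ below will be large in Section \ref{sim} and small in Section \ref{lin}.

\begin{lem}\label{key}
Let $V\subset\R\times\R^n$ be a subspace of dimension $m+1\ge2$, and let $\Gamma$ be a lattice of full rank in $V$. There is a constant $\kappa>0$, depending only on $\Gamma$, with the following property.

Let $\gamma,r>0$, put $\sigma_k=\gamma S_k(r)$, and assume that $\sigma_{m-1}\le1$. Suppose that the points $\bx_j=(s_j,\by_j)\in\Gamma$, $0\le j\le N$, span $V$, that all $s_j$ are positive, and that
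\begin{equation}\label{hyp}
s_j^{\,r}\le s_{j-1}\le s_j,\qquad |\by_j|\le|\by_{j-1}|\le s_j^{-\gamma}\qquad(1\le j\le N).
\end{equation}
Then $s_j^{1-\sigma_m}\ge\kappa$ for some $j$.
\end{lem}

\begin{proof}
Let $0=j_0<j_1<\dots<j_m$ be the indices $j$ for which $\bx_j$ is outside the span of the preceding points. For $1\le k\le m$ and $j=j_k$, put
\[
\bw_k=\bx_j-\frac{s_j}{s_{j-1}}\,\bx_{j-1}.
\]
The first coordinate of $\bw_k$ is zero, so \eqref{hyp} gives
\begin{equation}\label{w}
|\bw_k|\le\frac{2s_j^{1-\gamma}}{s_{j-1}}.
\end{equation}

We compute determinants in $V$ with respect to a basis of $\Gamma$. The point $\bx_{j_k-1}$ is a linear combination of $\bx_{j_0},\dots,\bx_{j_{k-1}}$. Therefore
\[
\det(\bx_0,\bw_1,\dots,\bw_m)=\det(\bx_{j_0},\bx_{j_1},\dots,\bx_{j_m}),
\]
and this is a non-zero integer. Fix $\bv\in V$ with first coordinate $1$, depending only on $V$. The $m+1$ vectors $\bx_0-s_0\bv,\bw_1,\dots,\bw_m$ have first coordinate zero, so they lie in a proper subspace of $V$ and are linearly dependent. Thus
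\begin{equation}\label{det}
1\le s_0\,|\det(\bv,\bw_1,\dots,\bw_m)|\le K s_0|\bw_1|\cdots|\bw_m|,
\end{equation}
where $K$ depends only on $\Gamma$.

We claim that
\begin{equation}\label{induction}
s_0|\bw_1|\cdots|\bw_k|\le2^k s_{j_k}^{1-\sigma_k}\qquad(0\le k\le m).
\end{equation}
For $k=0$ this is an equality. To pass from $k-1$ to $k$, write $j=j_k$. We have $s_{j_{k-1}}\le s_{j-1}$ and $0\le\sigma_{k-1}\le1$. So \eqref{w} and $s_{j-1}\ge s_j^{\,r}$ give
\[
s_{j_{k-1}}^{1-\sigma_{k-1}}\,|\bw_k|
\le 2s_{j-1}^{-\sigma_{k-1}}s_j^{1-\gamma}
\le 2s_j^{1-\gamma-r\sigma_{k-1}}
=2s_j^{1-\sigma_k}.
\]
This proves \eqref{induction}. Together with \eqref{det}, it yields $s_{j_m}^{1-\sigma_m}\ge2^{-m}K^{-1}$.
\end{proof}

\section{Simultaneous approximation}\label{sim}

For every $l_0$, the vectors $\bz_l$ with $l\ge l_0$ span $\R^{n+1}$. Otherwise the integer points $(q_l,\ba_l)$ with $l\ge l_0$ would lie in a rational hyperplane, and so would the limit $(1,\bth)$ of $(1,\ba_l/q_l)$.

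\subsection{Example: three numbers}

This subsection only illustrates Lemma \ref{key} and is not used later. Let $n=3$, take $\alpha,\beta$ as in \eqref{bestsim}, put $r=\alpha/\beta$, and assume for simplicity that $\alpha(1+r)\le1$. Starting from a large index $i$, the span grows at four vectors $\bz_i,\bz_{i+1},\bz_{\nu+1},\bz_{k+1}$, where $i<\nu<k$. Subtract from each of the last three a multiple of its immediate predecessor in the sequence $(\bz_l)$. The determinant then gives
\[
1\ll q_i\cdot\frac{\xi_iq_{i+1}}{q_i}\cdot\frac{\xi_\nu q_{\nu+1}}{q_\nu}\cdot\frac{\xi_kq_{k+1}}{q_k}
\le q_{\nu+1}^{1-\alpha(1+r)}\cdot\frac{q_{k+1}^{1-\alpha}}{q_k}
\le q_{k+1}^{1-\alpha(1+r+r^2)}.
\]
The first step is Nguyen's inequality. The conclusion $\alpha(1+r+r^2)\le1$ becomes Moshchevitin's bound \cite{M} as $\alpha\to\hla$ and $\beta\to\lambda$.

\subsection{Arbitrary dimension}

Suppose that $\lambda<\infty$ and that the first inequality in \eqref{bounds2} fails. Choose $0<\alpha<\hla$ and $\beta>\lambda$ with $\alpha S_n(\alpha/\beta)>1$, and put
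\[
r=\frac{\alpha}{\beta},\qquad \gamma=\min\Bigl(\alpha,\ \frac1{S_{n-1}(r)}\Bigr).
\]
Then $\sigma_{n-1}\le1<\sigma_n$. By \eqref{bestsim}, for large $l$ we have
\[
q_{l+1}^{\,r}\le q_l\le q_{l+1},\qquad \xi_{l+1}\le\xi_l\le q_{l+1}^{-\gamma}.
\]
Given a large $l_0$, choose $N$ so that the points $\bx_j=\bz_{l_0+j}$, $0\le j\le N$, span $\R^{n+1}$. They satisfy \eqref{hyp}. Lemma \ref{key}, with $\Gamma=\Lambda$ and $m=n$, provides $l\ge l_0$ with $q_l^{1-\sigma_n}\ge\kappa$. This is impossible for large $l_0$, because $q_l\to\infty$ and $\sigma_n>1$. The first bound of Theorem \ref{main} is proved.\qed

\section{Approximation by one linear form}\label{lin}

Suppose that $\omega<\infty$ and that the second inequality in \eqref{bounds2} fails. Choose $0<\alpha<\hw$ and $\beta>\omega$ with $S_n(\beta/\alpha)<\alpha$, and put
\[
r=\frac{\beta}{\alpha},\qquad\gamma=\frac1\alpha.
\]
Then $\sigma_k<1$ for every $k\le n$. By \eqref{bestlin}, for large $l$ we have
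\begin{equation}\label{reverse}
L_l^{\,r}\le M_{l+1}^{-\beta}\le L_{l+1}\le L_l,\qquad M_l\le M_{l+1}\le L_l^{-\gamma}.
\end{equation}

The span of $\{\bz_l^*:l\ge l_0\}$ can only shrink as $l_0$ grows, so it equals a fixed subspace $V$ for all large $l_0$. This subspace may be proper. Write $\dim V=m+1$. Then $1\le m\le n$, since $L_l/M_l$ is strictly decreasing and so no two of the $\bz_l^*$ are proportional. The lattice $\Gamma=\Lambda^*\cap V$ has full rank in $V$.

Given a large $l_0$, choose $N$ so that $\bz^*_{l_0},\dots,\bz^*_{l_0+N}$ span $V$, and list these vectors backwards:
\[
\bx_j=\bz^*_{l_0+N-j}\qquad(0\le j\le N).
\]
By \eqref{reverse} they satisfy \eqref{hyp}. Lemma \ref{key} provides $l\ge l_0$ with $L_l^{1-\sigma_m}\ge\kappa$. This is impossible for large $l_0$, because $L_l\to0$ and $\sigma_m<1$. The second bound of Theorem \ref{main} is proved.\qed

\section{Construction of points with given ratio}\label{constr}

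\subsection{Points defined by a recurrence}

In this subsection, the constants implied by $\ll$ do not depend on $k$.

\begin{prop}\label{points}
Let $e_1<e_2<\cdots$ be positive integers with $\sum_k2^{e_k-e_{k+1}}<\infty$. There is a totally irrational $\bth\in\R^n$ such that
\begin{align*}
\lambda&=\limsup_{k\to\infty}\frac{e_k}{e_{k-1}+\dots+e_{k-n}},&
\hla&=\liminf_{k\to\infty}\frac{e_k}{e_k+\dots+e_{k-n+1}},\\
\omega&=\limsup_{k\to\infty}\frac{e_{k+1}+\dots+e_{k+n}}{e_k},&
\hw&=\liminf_{k\to\infty}\frac{e_k+\dots+e_{k+n-1}}{e_k}.
\end{align*}
\end{prop}

\begin{proof}
Put $A_k=2^{e_k}$ for $k\ge1$ and $A_k=1$ for $k\le0$. Define the positive integers
\[
Q_k=A_{k-1}\cdots A_{k-n},\qquad
B_k=A_kQ_k=A_{k-n}Q_{k+1},\qquad
b_k=\frac{Q_{k+1}}{Q_k}=\frac{A_k}{A_{k-n}}.
\]
Both $1/b_{k+1}$ and $B_k/B_{k+1}$ are at most $A_k/A_{k+1}$, so the series $\sum_{k\ge0}1/b_k$ and $\sum_{k\ge0}B_k/B_{k+1}$ converge.

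\medskip\noindent\emph{Step 1: good rational points.}
Let $\bx_{-n},\dots,\bx_0$ be a basis of $\Z^{n+1}$ in which every vector has first coordinate $1$, and put
\begin{equation}\label{rec}
\bx_{k+1}=b_k\bx_k+\bx_{k-n}\qquad(k\ge0).
\end{equation}
Any $n+1$ consecutive terms form a basis of $\Z^{n+1}$. Write $\bx_k=h_k(1,\bp_k)$. The integers $h_k$ are non-decreasing, so $b_kh_k\le h_{k+1}\le(b_k+1)h_k$ for $k\ge-n$. Hence $h_k/Q_k$ is non-decreasing, and it is bounded by $\prod_{i\ge0}(1+1/b_i)$. For $k\ge0$, the recurrence gives
\[
\bp_{k+1}-\bp_k=\frac{h_{k-n}}{h_{k+1}}(\bp_{k-n}-\bp_k),
\qquad\text{where}\qquad
\frac{h_{k-n}}{h_{k+1}}\le\frac{Q_{k-n}}{Q_{k+1}}=\frac{B_{k-n}}{B_k}.
\]
So the numbers $d_k=|\bp_{k+1}-\bp_k|$ satisfy
\[
B_kd_k\le B_{k-n}(d_{k-n}+\dots+d_{k-1})
\le\Bigl(1+\frac{nB_{k-n}}{B_{k-n+1}}\Bigr)\max_{-n\le i<k}B_id_i.
\]
The product over $k$ of the factors in large parentheses converges, whence $d_k\ll1/B_k$. As $B_k/B_{k+1}\to0$, the points $\bp_k$ have a limit $\bth$, and $|\bp_k-\bth|\ll1/B_k$. With $\bet_k=h_k(\bp_k-\bth)$ we obtain
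\begin{equation}\label{goodpoints}
h_k\ll Q_k,\qquad|\bet_k|\ll1/A_k.
\end{equation}

\medskip\noindent\emph{Step 2: good linear forms.}
For a linear form $F(s,\by)=us+\bu\cdot\by$ with integer coefficients, put $L(F)=|F(1,\bth)|$ and $M(F)=|\bu|$. Consider the non-zero integer forms
\[
F_k(\bx)=\det(\bx,\bx_{k+1},\dots,\bx_{k+n}).
\]
The map $(s,\by)\mapsto(s,\by-s\bth)$ preserves determinants. It sends $\bx_i$ to $(h_i,\bet_i)$, sends $(1,\bth)$ to $(1,\mathbf 0)$, and fixes every $(0,\by)$. Expanding along the first coordinate and using \eqref{goodpoints}, we find
\begin{equation}\label{goodforms}
L(F_k)\ll\frac1{A_{k+1}\cdots A_{k+n}}=\frac1{Q_{k+n+1}},
\qquad
M(F_k)\ll\sum_{i=k+1}^{k+n}\frac{Q_iA_i}{Q_{k+n+1}}\ll\frac{B_{k+n}}{Q_{k+n+1}}=A_k.
\end{equation}
Moreover $M(F_k)\ne0$ for large $k$, because $F_k\ne0$ and $L(F_k)<1$.

\medskip\noindent\emph{Step 3: there are no better approximations.}
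We use the usual transference argument. If an integer form $F$ does not vanish at an integer point $(q,\ba)$, then
\begin{equation}\label{pairing}
1\le|F(q,\ba)|\le|q|\,L(F)+nM(F)\,|q\bth-\ba|.
\end{equation}
The matrix $(F_i(\bx_j))_{k-n\le i,j\le k}$ is triangular with diagonal entries $\pm1$. So at any non-zero integer point $(q,\ba)$, one of $F_{k-n},\dots,F_k$ does not vanish. Likewise, any non-zero integer form $F$ is non-zero at one of $\bx_{k+1},\dots,\bx_{k+n+1}$. By \eqref{goodpoints}, \eqref{goodforms} and \eqref{pairing}, we have, uniformly in $(q,\ba)$ and $F$,
\begin{equation}\label{nobetter}
1\ll\frac{|q|}{Q_{k+1}}+A_k|q\bth-\ba|,
\qquad
1\ll Q_{k+n+1}L(F)+\frac{M(F)}{A_{k+1}}.
\end{equation}
Letting $k\to\infty$ in the second inequality shows that $L(F)\ne0$. Thus $\bth$ is totally irrational.

\medskip\noindent\emph{Step 4: the exponents.}
Let $c$ be a large constant, and let $k$ be large. By \eqref{goodpoints} and \eqref{nobetter},
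\[
\psi(t)\ll1/A_k\ \text{ on }[cQ_k,\,cQ_{k+1}],\qquad
\psi(t)\gg1/A_k\ \text{ on }[Q_k/c,\,Q_{k+1}/c].
\]
Each of these two families of intervals covers a half-line. Therefore
\[
\lambda=\limsup_{k\to\infty}\frac{\log A_k}{\log Q_k},\qquad
\hla=\liminf_{k\to\infty}\frac{\log A_k}{\log Q_{k+1}},
\]
where the first family gives ``$\ge$'' and the second gives ``$\le$''. By \eqref{goodforms} and \eqref{nobetter},
\[
\varphi(t)\ll1/Q_{k+n+1}\ \text{ on }[cA_k,\,cA_{k+1}],\qquad
\varphi(t)\gg1/Q_{k+n+1}\ \text{ on }[A_k/c,\,A_{k+1}/c],
\]
and in the same way
\[
\omega=\limsup_{k\to\infty}\frac{\log Q_{k+n+1}}{\log A_k},\qquad
\hw=\liminf_{k\to\infty}\frac{\log Q_{k+n+1}}{\log A_{k+1}}.
\]
These are the four stated formulas.
\end{proof}

\subsection{A family of points with two parameters}

We now prove the converse part of Theorem \ref{main}. Let $1\le g\le C\le\infty$, and put
\[
e_k=\lceil k^2\rho_1\cdots\rho_k\rceil,\qquad\text{where}\qquad
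\rho_k=\begin{cases}\min(C,k)&\text{if }n\mid k,\\ \min(g,k)&\text{otherwise.}\end{cases}
\]
Then $e_{k+1}-e_k\ge2k$, so Proposition \ref{points} applies. The quotient $e_k/e_{k-1}$ tends to $C$ along the multiples of $n$, and to $g$ along the other indices.

Let $1\le i\le n$, and let $k\to\infty$ in a fixed class modulo $n$. Then $e_{k+i}/e_k$ tends to $Cg^{i-1}$ if one of $k+1,\dots,k+i$ is a multiple of $n$, and to $g^i\le Cg^{i-1}$ otherwise (here $\infty^0=1$). Consider the four sums
\[
\sum_{i=0}^{n-1}\frac{e_{k+i}}{e_k},\qquad
\sum_{i=1}^{n}\frac{e_{k+i}}{e_k},\qquad
\sum_{i=0}^{n-1}\frac{e_{k-i}}{e_k},\qquad
\sum_{i=1}^{n}\frac{e_{k-i}}{e_k}.
\]
In the first and the fourth, all terms have their smallest limit when $k\equiv0\pmod n$. In the second and the third, all terms have their largest limit when $k\equiv-1\pmod n$. Proposition \ref{points} therefore gives a totally irrational point $\bth$ with
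\[
\hw=S_n(g),\qquad\omega=C\,S_n(g),\qquad
\hla=\frac1{S_n(1/g)},\qquad\lambda=\frac{C}{S_n(1/g)}.
\]
The choice $g=G(n,\alpha)$ yields $\hla=\alpha$ and $\lambda=C\alpha$. The choice $g=G^*(n,\alpha^*)$ yields $\hw=\alpha^*$ and $\omega=C\alpha^*$. Finally, every point of $\bth+\Q^n$ is totally irrational and has the same four exponents as $\bth$, as one sees by clearing denominators. So there are infinitely many such points, and Theorem \ref{main} is proved.\qed

\end{document}
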